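\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\WW}{{\mathcal W}}

\title[Scattering for NLS on product spaces]
{A short proof of small data scattering for the cubic Schr\"odinger equation on product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Tzvetkov and Visciglia that small solutions of the cubic Schr\"odinger equation on $\R^n\times M$, with $M$ compact and $n\geq 2$, are global and scatter. The proof rests on two inequalities at fixed time. It quotes no Strichartz theorem, uses no eigenfunction expansion, and is the same for even and odd $n$.
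\end{abstract}

\maketitle

\section{Introduction}
On a compact Riemannian manifold, linear Schr\"odinger waves do not decay. Global solutions of the nonlinear Schr\"odinger equation (NLS) are then obtained from a local theory and conservation laws \cite{Bo,BGT}, which says little about their behavior for large times. On $\R^n$ linear waves do decay, and small solutions are asymptotically free when the power of the nonlinearity is high enough \cite{S,CW}.

Tzvetkov and Visciglia \cite{TV} showed that on a product of the two geometries the Euclidean behavior prevails. The aim of this note is to simplify the proof of their result. Let $M$ be a compact Riemannian manifold without boundary, of dimension $k\geq1$, and consider
\begin{equation}\label{nls}
i\partial_t u+\Delta_{x,y}u=\pm|u|^2u,\qquad u(0,x,y)=f(x,y),
\end{equation}
where $(t,x,y)\in\R\times\R^n\times M$ and $\Delta_{x,y}=\Delta_x+\Delta_y$. As in \cite{TV}, a solution means a solution of the associated integral equation. For an integer $\theta\geq0$ and a real $\rho\geq 0$, let $\HH^{\theta,\rho}_{x,y}$ be the non isotropic Sobolev space with norm
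$$
\|f\|_{\HH^{\theta,\rho}_{x,y}}=\sum_{|\alpha|\leq\theta}\|\partial_x^\alpha(1-\Delta_y)^{\rho/2}f\|_{L^2(\R^n\times M)}.
$$
The first statement concerns even dimensions.

\begin{thm}[\cite{TV}]\label{even}
Suppose that $n\geq2$ is even and $\epsilon>0$. Put $r=\frac k2+\epsilon$, $\HH=\HH^{\frac{n-2}2,r}_{x,y}$ and
$$
\|u\|_{X_\epsilon}=\sum_{|\alpha|\leq\frac{n-2}2}\|\partial_x^\alpha(1-\Delta_y)^{r/2}u\|_{L^4_tL_x^{\frac{2n}{1+2|\alpha|}}L^2_y}.
$$
There is $\delta>0$ such that, whenever $\|f\|_{\HH}<\delta$, problem \eqref{nls} has exactly one global solution $u$ in $L^\infty_t\HH\cap X_\epsilon$. This solution is continuous with values in $\HH$, and for some $f^\pm\in\HH$,
\begin{equation}\label{scat}
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta_{x,y}}f^\pm\|_{\HH}=0.
\end{equation}
\end{thm}

In odd dimensions one Euclidean variable is grouped with $y$. Write $x=(\bar x,x_n)$, and define $\HH^{\theta,\rho}_{\bar x,(x_n,y)}$ as above, with $\partial_{\bar x}^\alpha$ and $1-\partial_{x_n}^2-\Delta_y$ in place of $\partial_x^\alpha$ and $1-\Delta_y$.

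\begin{thm}[\cite{TV}]\label{odd}
Suppose that $n\geq3$ is odd and $\epsilon>0$. The conclusions of Theorem~\ref{even} hold with $r=\frac{k+1}2+\epsilon$, $\HH=\HH^{\frac{n-3}2,r}_{\bar x,(x_n,y)}$ and
$$
\|u\|_{X_\epsilon}=\sum_{|\alpha|\leq\frac{n-3}2}\|\partial_{\bar x}^\alpha(1-\partial_{x_n}^2-\Delta_y)^{r/2}u\|_{L^4_tL_{\bar x}^{\frac{2(n-1)}{1+2|\alpha|}}L^2_{(x_n,y)}}.
$$
\end{thm}

\begin{remark}
The last norm is printed in \cite[Theorem 1.2]{TV} with $\frac{k+1}4+\epsilon$ in place of $\frac r2$, and with $L_x$ in place of $L_{\bar x}$. We have written the norm that matches the data and is used in \cite[Proposition 4.2]{TV}.
\end{remark}

Let us compare our argument with the existing ones. The proof in \cite{TV} starts from the Euclidean Strichartz estimates and transfers them to the product by expanding in eigenfunctions of $\Delta_y$. It then derives a linear estimate for each of the $n/2$ spatial exponents in $X_\epsilon$, and performs a contraction in all these norms together with $L^\infty_t\HH$. For odd $n$ the linear theory is done again, with a Fourier transform in $x_n$. The eigenfunction method was later applied to other powers in \cite{Ta}. Antonelli, Carles and Drumond Silva \cite[Proposition 3.1]{ACS} observed that eigenfunctions can be avoided, by inserting an $L^2_y$ valued dispersive inequality in the abstract theorem of Keel and Tao \cite{KT}. For higher powers on $\R\times\T$, a contraction based on one pair of exponents and the Strichartz estimates of \cite{TV} is sketched in \cite[Remark 1.2]{BSTW}.

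Here all the analysis in the space variables is done at fixed time. For even $n$, let $\WW^p=W^{\frac{n-2}2,p}(\R^n;H^r(M))$ and $q=\frac{2n}{n-1}$. We prove
$$
\|e^{it\Delta_{x,y}}g\|_{\WW^q}\leq C|t|^{-\frac12}\|g\|_{\WW^{q'}},\qquad
\big\||g|^2g\big\|_{\WW^{q'}}\leq C\|g\|_{\WW^q}^3 .
$$
The $\WW^q$ norm of the Duhamel term is therefore bounded by a multiple of the scalar function $|t|^{-1/2}*\|u(t)\|_{\WW^q}^3$. The Hardy--Littlewood--Sobolev inequality on the line closes the contraction in the single space $L^4_t\WW^q$. The bounds in $X_\epsilon$ and $L^\infty_t\HH$ are read off afterwards. Compactness is never used beyond the fact that $H^r$ is an algebra, so odd dimensions require no further linear theory. We also write out the scattering step, and we prove uniqueness in the whole class $L^\infty_t\HH\cap X_\epsilon$, whereas the contraction in \cite{TV} gives it in a small ball.

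The individual tools are classical, and the gain lies in how few of them are needed. Pairing a decay estimate with a fixed time bound on the nonlinearity is the scheme of Strauss \cite{S}, and Proposition~\ref{time} is the usual $TT^*$ argument \cite{GV,Y}. From \cite{TV} we keep the view of $u$ as a function with values in a Sobolev algebra, the use of Minkowski's inequality in $y$, the H\"older exponents, and the grouping of $x_n$ with $y$. From \cite{ACS} we take the remark that the dispersive inequality survives with vector values.

Section~\ref{s2} contains the dispersive inequality and its consequences. Theorem~\ref{even} is proved in Section~\ref{s3}, and Theorem~\ref{odd} in Section~\ref{s4}.

\section{A dispersive inequality}\label{s2}
Let $m\geq0$ be an integer, and set
$$
d=2m+2,\qquad q=\frac{2d}{d-1},\qquad q'=\frac{2d}{d+1}.
$$
Let $Y$ be a complete Riemannian manifold, with variable $y$, and let $r\geq0$. We regard functions on $\R^d\times Y$ as functions of $x\in\R^d$ with values in the Hilbert space
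$$
A=H^r(Y),\qquad \|a\|_A=\|\Lambda a\|_{L^2(Y)},\qquad \Lambda=(1-\Delta_y)^{r/2}.
$$
We write $\LL^p=L^p(\R^d;A)$ and $\WW^p=W^{m,p}(\R^d;A)$, with
$\|g\|_{\WW^p}=\sum_{|\alpha|\leq m}\|\partial_x^\alpha g\|_{\LL^p}$.
The operators $U(t)=e^{it\Delta_x}e^{it\Delta_y}$ form a strongly continuous group of isometries of $\LL^2$ and of $\WW^2$. Constants may depend on $d$, $r$ and $Y$.

We use two scalar inequalities. The first is the dispersive inequality on $\R^d$ \cite[Chapter 2]{C}, whose exponent is $d(\frac12-\frac1q)=\frac12$ for our $q$. The second is the Hardy--Littlewood--Sobolev inequality on $\R$ \cite[Theorem 4.3]{LL}:
\begin{align}
\|e^{it\Delta_x}h\|_{L^q(\R^d)}&\leq C|t|^{-\frac12}\|h\|_{L^{q'}(\R^d)},\label{scalar}\\
\big\||t|^{-\frac12}*\varphi\big\|_{L^4(\R)}&\leq C\|\varphi\|_{L^{4/3}(\R)}.\label{hls}
\end{align}

\begin{prop}\label{disp}
For $t\neq0$ and $g\in\LL^2\cap\LL^{q'}$, we have $\|U(t)g\|_{\LL^q}\leq C|t|^{-\frac12}\|g\|_{\LL^{q'}}$.
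\end{prop}
\begin{proof}
Since $e^{it\Delta_y}$ is an isometry of $A$, the left side equals $\|e^{it\Delta_x}\Lambda g\|_{L^q_xL^2_y}$. As $q'\leq2\leq q$, Minkowski's inequality and \eqref{scalar} bound it by
\[
\|e^{it\Delta_x}\Lambda g\|_{L^2_yL^q_x}\leq C|t|^{-\frac12}\|\Lambda g\|_{L^2_yL^{q'}_x}\leq C|t|^{-\frac12}\|\Lambda g\|_{L^{q'}_xL^2_y}.\qedhere
\]
\end{proof}

The time integrals below are Bochner integrals in $H^{-1}(\R^d;A)$. The group $U(t)$ is unitary on this space, which contains $\LL^{q'}$ by the dual of the Sobolev embedding $H^1(\R^d;A)\subset\LL^q$.

\begin{prop}\label{time}
For $F\in L^{4/3}_t\LL^{q'}$, $f\in\LL^2$ and any bounded interval $I$,
\begin{align}
\Big\|\int_0^tU(t-\tau)F(\tau)\,d\tau\Big\|_{L^4_t\LL^q}&\leq C\|F\|_{L^{4/3}_t\LL^{q'}},\label{duh}\\
\Big\|\int_IU(-\tau)F(\tau)\,d\tau\Big\|_{\LL^2}&\leq C\|F\|_{L^{4/3}(I;\LL^{q'})},\label{dual}\\
\|U(t)f\|_{L^4_t\LL^q}&\leq C\|f\|_{\LL^2}.\label{free}
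\end{align}
The same holds with $\WW$ in place of $\LL$ throughout.
\end{prop}
\begin{proof}
By density, we may assume that $F$ is bounded with values in $\LL^2\cap\LL^{q'}$ and vanishes for large $|t|$. Put $\varphi(t)=\|F(t)\|_{\LL^{q'}}$. By Proposition~\ref{disp}, the $\LL^q$ norm of the integral in \eqref{duh} is at most $C\,|t|^{-1/2}*\varphi$, so \eqref{duh} follows from \eqref{hls}. The square of the left side of \eqref{dual} is
$$
\int_I\!\int_I\big(U(t-\tau)F(\tau),F(t)\big)_{\LL^2}\,d\tau\,dt
\leq C\int_I\!\int_I\frac{\varphi(\tau)\varphi(t)}{|t-\tau|^{1/2}}\,d\tau\,dt\leq C\|\varphi\|^2_{L^{4/3}(I)},
$$
by Proposition~\ref{disp}, H\"older's inequality and \eqref{hls}. This proves \eqref{dual}, with $C$ independent of $I$. Hence
$$
\Big|\int_\R\big(U(t)f,F(t)\big)_{\LL^2}\,dt\Big|=\Big|\Big(f,\int_\R U(-t)F(t)\,dt\Big)_{\LL^2}\Big|\leq C\|f\|_{\LL^2}\|F\|_{L^{4/3}_t\LL^{q'}},
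$$
which is \eqref{free} by duality. For the last assertion, apply these estimates to $\partial_x^\alpha F$ and $\partial_x^\alpha f$, and sum over $|\alpha|\leq m$.
\end{proof}

\section{Proof of Theorem \ref{even}}\label{s3}
From now on we assume that $A$ is an algebra:
\begin{equation}\label{alg}
\|ab\|_A\leq C\|a\|_A\|b\|_A.
\end{equation}
Note also that $\|\bar a\|_A=\|a\|_A$. Set $q_j=\frac{2d}{1+2j}$ for $0\leq j\leq m$, so that $q_0=2d$ and $q_m=q$.

\begin{prop}\label{product}
For $g,g_1,g_2,g_3\in\WW^q$,
\begin{align}
\|\partial_x^\alpha g\|_{\LL^{q_j}}&\leq C\|g\|_{\WW^q}\qquad(|\alpha|\leq j\leq m),\label{sob}\\
\|g_1g_2g_3\|_{\WW^{q'}}&\leq C\|g_1\|_{\WW^q}\|g_2\|_{\WW^q}\|g_3\|_{\WW^q}.\label{tri}
\end{align}
\end{prop}
\begin{proof}
By density, we may take all the functions in $C_0^\infty(\R^d;A)$. The scalar functions
$$
[g]_j(x)=\sum_{|\alpha|\leq j}\|\partial_x^\alpha g(x)\|_A
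$$
are Lipschitz and compactly supported, and they increase with $j$. The triangle inequality gives $|\nabla[g]_j|\leq C[g]_{j+1}$ almost everywhere. For $j<m$ we have $\frac1{q_{j+1}}=\frac1{q_j}+\frac1d$, so the scalar Sobolev inequality yields $\|[g]_j\|_{L^{q_j}}\leq C\|[g]_{j+1}\|_{L^{q_{j+1}}}$. By iteration,
$$
\|[g]_j\|_{L^{q_j}}\leq C\|[g]_m\|_{L^q}\leq C\|g\|_{\WW^q},
$$
which proves \eqref{sob}. By the Leibniz rule and \eqref{alg},
$$
[g_1g_2g_3]_m\leq C\sum_{j_1+j_2+j_3=m}[g_1]_{j_1}[g_2]_{j_2}[g_3]_{j_3}.
$$
In each term $\frac1{q_{j_1}}+\frac1{q_{j_2}}+\frac1{q_{j_3}}=\frac{3+2m}{2d}=\frac1{q'}$, and H\"older's inequality gives \eqref{tri}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{even}.}
Take $d=n$, $Y=M$ and $r=\frac k2+\epsilon$. Then \eqref{alg} is the standard algebra property of $H^r(M)$ for $r>\frac k2$, and
\begin{equation}\label{dict}
\HH=\WW^2,\qquad \|u\|_{X_\epsilon}=\sum_{|\alpha|\leq m}\|\partial_x^\alpha u\|_{L^4_t\LL^{q_{|\alpha|}}}.
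\end{equation}
Only \eqref{alg} and \eqref{dict} are used in what follows. With $N(u)=\mp i\,u^2\bar u$, the integral form of \eqref{nls} is
$$
u(t)=\Phi(u)(t):=U(t)f+\int_0^tU(t-\tau)N(u(\tau))\,d\tau .
$$

\smallskip
\noindent{\em Existence.} Let $Z=L^4(\R;\WW^q)$. We have
\begin{equation}\label{diff}
u^2\bar u-v^2\bar v=(u-v)(u+v)\bar u+v^2(\bar u-\bar v).
\end{equation}
Thus \eqref{tri}, H\"older's inequality in $t$ and Proposition~\ref{time} provide a constant $K$ such that
$$
\|\Phi(0)\|_Z\leq K\|f\|_{\HH},\qquad
\|\Phi(u)-\Phi(v)\|_Z\leq K\big(\|u\|_Z^2+\|v\|_Z^2\big)\|u-v\|_Z.
$$
Choose $R=(4K)^{-1/2}$ and $\delta=R/(2K)$, and let $\|f\|_\HH<\delta$. On the closed ball $\|u\|_Z\leq R$ the map $\Phi$ has Lipschitz constant at most $\frac12$, and $\|\Phi(0)\|_Z\leq\frac R2$. It therefore maps the ball into itself and has a fixed point $u$, which we normalize so that $u(t)=\Phi(u)(t)$ for every $t$. By \eqref{sob}, $u\in X_\epsilon$.

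\smallskip
\noindent{\em Scattering.} For $s<t$, estimates \eqref{dual} and \eqref{tri} give
$$
\|U(-t)u(t)-U(-s)u(s)\|_{\HH}=\Big\|\int_s^tU(-\tau)N(u(\tau))\,d\tau\Big\|_{\HH}\leq C\|u\|^3_{L^4((s,t);\WW^q)}.
$$
Since $u\in Z$ and $u(0)=f$, the function $U(-t)u(t)$ is bounded and continuous in $\HH$, and it has limits $f^\pm\in\HH$ as $t\to\pm\infty$. As $U(t)$ is a strongly continuous group of isometries, $u\in C(\R;\HH)\cap L^\infty_t\HH$ and \eqref{scat} holds.

\smallskip
\noindent{\em Uniqueness.} Let $v\in L^\infty_t\HH\cap X_\epsilon$ be any solution with datum $f$. Both $u$ and $v$ lie in $L^\infty_t\LL^2\cap L^4_t\LL^{2d}$. Since $2\leq q\leq2d$, they also lie in $L^4(I;\LL^q)$ for each bounded interval $I$. By \eqref{diff}, \eqref{alg} and the relation $\frac1{q'}=\frac1d+\frac1q$,
$$
\|N(u)-N(v)\|_{\LL^{q'}}\leq C\,b(t)\,\|u-v\|_{\LL^q},\qquad b=\|u\|_{\LL^{2d}}^2+\|v\|_{\LL^{2d}}^2\in L^2(\R).
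$$
Suppose that $u=v$ on $[0,T]$ for some $T\geq0$, and let $I=[T,T+\eta]$. On $I$, the difference $u-v$ is the Duhamel integral of $\mathbf 1_I\,(N(u)-N(v))$. So \eqref{duh} gives
$$
\|u-v\|_{L^4(I;\LL^q)}\leq C\|b\|_{L^2(I)}\|u-v\|_{L^4(I;\LL^q)}.
$$
Fix $\eta>0$ such that $C\|b\|_{L^2(I)}\leq\frac12$ for every interval $I$ of length $\eta$. Then $u=v$ on $[0,T+\eta]$. Starting from $T=0$ and iterating, we get $u=v$ for $t\geq0$. Negative times are treated in the same way. \qed

\section{Proof of Theorem \ref{odd}}\label{s4}
Take $d=n-1$, $Y=\R_{x_n}\times M$ and $r=\frac{k+1}2+\epsilon$, with $\bar x$ in the role of $x$. Then $U(t)=e^{it\Delta_{x,y}}$, and \eqref{dict} holds for the spaces of Theorem~\ref{odd}. The proof in Section~\ref{s3} applies as soon as \eqref{alg} holds.

This property is again standard, and we recall the reason. Since $(1+\xi^2+\lambda)^r$ is comparable to $(1+\xi^2)^r+(1+\lambda)^r$ for $\lambda\geq0$, we have
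$$
H^r(\R\times M)=H^r(\R;L^2(M))\cap L^2(\R;H^r(M)),
$$
and likewise with $\R^k$ in place of $M$. Hence, if $(\chi_l)$ is a finite smooth partition of unity subordinate to charts of $M$, the norm $\|a\|_A$ is equivalent to $\sum_l\|\chi_la\|_{H^r(\R^{k+1})}$, computed in these charts. Now \eqref{alg} follows because $H^r(\R^{k+1})$ is an algebra for $r>\frac{k+1}2$. \qed

\end{document}
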